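\documentclass[11pt,a4paper]{article}
\usepackage{a4,amssymb,latexsym,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}}{\hfill$\Box$\par\medskip}
\newcommand{\sect}[1]{\par\vspace{0.9cm}\refstepcounter{section}%
\centerline{\large{\bf\thesection}\hspace*{0.25cm}{\sc #1}}\nopagebreak\vspace{0.5cm}}
\newcommand{\lis}{{\sf lis}}
\newcommand{\sg}{{\sf sign}}
\newcommand{\ev}{{\sf ev}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\large\bf REFINED SIGN-BALANCE ON PERMUTATIONS\\[0.5ex]
AVOIDING A DECREASING PATTERN OF ANY LENGTH}\\[0.6cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{0.3cm}

\begin{footnotesize}
\noindent{\sc Abstract.} Reifegerste counted the $321$-avoiding permutations by sign and
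by the length of the longest increasing subsequence. We solve this problem for decreasing
patterns of every length, keeping track of the whole Robinson-Schensted shape. The solution
is an explicit formula for the sign-imbalance of an arbitrary partition. It proves a
conjecture of Eremenko and Gabrielov, and the method also proves Stanley's extension of that
conjecture to Schur $Q$-functions. The Catalan number of Simion and Schmidt turns into a
ballot number for each pattern of odd length, and into a coefficient of a Pfaffian of Bessel
functions for each pattern of even length.
\end{footnotesize}

\sect{Introduction}

Denote by $T^m_n$ the set of permutations in ${\cal S}_n$ without a decreasing subsequence
of length $m+1$, and by $\lis(\pi)$ the maximum length of an increasing subsequence of
$\pi$. Simion and Schmidt \cite{SS} found that the signs of the permutations in $T^2_n$ add
up to $0$ for $n=2k$, and to the Catalan number $C_k$ for $n=2k+1$. After a refinement by
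Adin and Roichman \cite{AR}, Reifegerste \cite[Thm.~1.1]{R1} proved
\begin{equation}\label{old}
\begin{aligned}
\sum_{\pi\in T^2_{2k+1}}\sg(\pi)\,q^{\lis(\pi)}&=\sum_{\pi\in T^2_k}q^{2\lis(\pi)+1},\\
\sum_{\pi\in T^2_{2k+2}}\sg(\pi)\,q^{\lis(\pi)}&=(q-1)\sum_{\pi\in T^2_k}q^{2\lis(\pi)+1}.
\end{aligned}
\end{equation}
Sign-balance has since been studied on several other classes (see, e.g., \cite{EFPT,PG}).
Here we treat $T^m_n$ for all $m$.

The sign of a standard Young tableau is the sign of the word obtained by reading its rows
from top to bottom. The {\it imbalance} $I_\lambda$ is the sum of these signs over all
tableaux of shape $\lambda$. Put $v(\lambda)=\lambda_2+\lambda_4+\cdots$. Reifegerste
\cite[Thm.~4.3]{R2} and Sj\"ostrand \cite{Sj} showed that
\begin{equation}\label{rs}
\sg(\pi)=(-1)^{v(\lambda)}\sg(P)\,\sg(Q)
\end{equation}
if the Robinson-Schensted algorithm takes $\pi$ to the pair $(P,Q)$ of shape $\lambda$.
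Since $\lambda_1=\lis(\pi)$, and $\pi\in T^m_n$ exactly when $\lambda$ has at most $m$
parts, the problem is to find $I_\lambda$.

This number is also the degree of a real Wronski map \cite{EG}. White \cite{W} evaluated it
for rectangles and some related shapes, and Stanley \cite{St} for hooks. Lam \cite{L} and
Sj\"ostrand \cite{Sj} evaluated various sums of the numbers $I_\lambda$ and $I_\lambda^2$.
Eremenko and Gabrielov conjectured that, once the number of parts and their parities are
fixed, there are integers $c_i$ and integer vectors $\gamma_i$ with
$I_\lambda=\sum_ic_i\,g^{(\lambda+\gamma_i)/2}$, where $g^\alpha$ counts shifted standard
tableaux. The conjecture is recorded in \cite[Section~3]{St}, where it is reported as
verified for three rows and no rule for the coefficients is proposed. We know of no later
progress on it.

To state our formula, fix $m$ and put $r=\lfloor m/2\rfloor$,
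\[
p=z_1+\cdots+z_m,\qquad K=\prod_{1\le i<j\le m}\frac{1-z_j/z_i}{1+z_j/z_i}.
\]
All denominators are expanded in powers of $z_j/z_i$ with $i<j$. For $\alpha\in\Z^m$ with
sum $|\alpha|=k\ge0$, let $g^\alpha=[z^\alpha]\,p^kK$. If $\alpha$ is a strict partition,
this is the number of shifted standard tableaux of shape $\alpha$. The other sequences
reduce to that case by the usual straightening rules for Schur $Q$-functions (see
\cite[III.8]{M}). A final zero may be dropped, a negative final entry gives $0$, and
$g^{(\ldots,a,b,\ldots)}+g^{(\ldots,b,a,\ldots)}$ vanishes unless $a+b=0$, when it is
$2(-1)^a$ times the value for the sequence with $a,b$ deleted. If all entries are positive,
then
\begin{equation}\label{schur}
g^\alpha=\frac{k!}{\alpha_1!\cdots\alpha_m!}\prod_{i<j}
\frac{\alpha_i-\alpha_j}{\alpha_i+\alpha_j}.
\end{equation}

The coefficients come from the polynomials
\[
P_a(w)=\prod_{i<a}(1+z_iw)\prod_{i>a}(1-z_iw),\qquad 1\le a\le m.
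\]
For $A\subseteq\{1,\ldots,m\}$, form the matrix whose rows, indexed by $a\in A$ in
increasing order, list the coefficients of $w,w^3,\ldots,w^{2r-1}$ in $P_a$. If $|A|=r$,
let $\Psi_A$ be its determinant. If $|A|=r+1$, put a column of ones in front before taking
the determinant. In all other cases set $\Psi_A=0$. Thus
$\Psi_A=\sum_\beta c_{A,\beta}z^\beta$ is homogeneous of degree $r^2$ and has integer
coefficients. Finally, for $\lambda\in\Z^m$ define
\[
A(\lambda)=\{i:\lambda_i\equiv i\bmod2\},\qquad
\mu(\lambda)_i=r+\Big\lceil\frac{\lambda_i-i}2\Big\rceil,\qquad
\varepsilon(\lambda)=(-1)^{\sum_i\lfloor i/2\rfloor\lambda_i}.
\]

\begin{theo}\label{main}
For every partition $\lambda$ with at most $m$ parts,
\[
I_\lambda=\varepsilon(\lambda)\sum_\beta c_{A(\lambda),\beta}\;g^{\mu(\lambda)-\beta}.
\]
In particular, the Eremenko-Gabrielov conjecture holds, and for all $m,n\ge1$ we have
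\[
\sum_{\pi\in T^m_n}\sg(\pi)\,q^{\lis(\pi)}=
\sum_{\lambda}(-1)^{v(\lambda)}
\Big(\sum_\beta c_{A(\lambda),\beta}\;g^{\mu(\lambda)-\beta}\Big)^2q^{\lambda_1}.
\]
Here $\lambda$ runs through the partitions of $n$ with at most $m$ parts, and its term is
the contribution of the permutations of shape $\lambda$.
\end{theo}

The case $m=2$ is (\ref{old}). For odd $m$, the passage from length $n$ to length
$\lfloor n/2\rfloor$ persists asymptotically. We write $\approx$ if the absolute values of
the coefficients of the difference add up to $o(|T^m_k|)$ as $k\to\infty$.

\begin{theo}\label{asym}
Let $m=2r+1\ge3$ and $\gamma_m=(-1)^{r(r+1)/2}\,2^{-\binom m2}$. Then
\begin{align*}
\sum_{\pi\in T^m_{2k}}\sg(\pi)\,q^{\lis(\pi)}&\approx
\gamma_m\,\frac{q+1}2\sum_{\pi\in T^m_k}q^{2\lis(\pi)},\\
\sum_{\pi\in T^m_{2k+1}}\sg(\pi)\,q^{\lis(\pi)}&\approx
\gamma_m\,\frac{3q-1}2\sum_{\pi\in T^m_k}q^{2\lis(\pi)}.
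\end{align*}
\end{theo}

At $q=1$, the sum over the shapes can be carried out exactly for every $m$. Let
$S_m(n)=\sum_{\pi\in T^m_n}\sg(\pi)$, with $S_m(0)=1$. Define the Bessel functions $B_i$ by
$e^{t(z+1/z)}=\sum_{i\in\Z}B_iz^i$, and put
$M_{ij}=\sum_{s\ge1}(-1)^s(B_{i-s}B_{j+s}-B_{i+s}B_{j-s})$.

\begin{theo}\label{total}
Let $r\ge1$.
\begin{itemize}
\item[\rm a)] For all $k\ge1$, we have
\[
S_{2r}(2k)=0,\qquad S_{2r}(2k+1)=(-1)^{r-1}\,\frac rk\binom{2k}{k+r}.
\]
\item[\rm b)] For all $k\ge0$, we have $S_{2r+1}(2k+1)=S_{2r+1}(2k)$, and
\[
\sum_{k\ge0}S_{2r+1}(2k)\frac{t^{2k}}{k!^2}=(-1)^{r(r+1)/2}\,
\operatorname{Pf}\begin{pmatrix}(M_{ij})&(B_i)\\(-B_j)&0\end{pmatrix}_{-r\le i,j\le r}.
\]
\end{itemize}
\end{theo}

Part a) with $r=1$ is the result of Simion and Schmidt. Part b) is a signed counterpart of
Gessel's determinant \cite{G} for the numbers $|T^m_n|$.

Section 2 introduces a family of coefficients that obey the recurrence of the imbalance.
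Theorems \ref{main} and \ref{asym} are proved in Section 3, Theorem \ref{total} in
Section 4, and Stanley's conjecture in Section 5. Two ideas are borrowed, although no
result from their sources is needed. Our rules for reordering sequences and removing
dominoes are modelled on the $q$-wedges of \cite{KMS,LT} at $q^2=-1$. The determinants
$\Psi_A$ were suggested by the same specialization of the level one solution of the quantum
Knizhnik-Zamolodchikov equation (see \cite[Appendix~B]{DZ}).

\sect{How to obtain the imbalance as a coefficient}

We need three properties of the determinants. Put $s(A,a)=(-1)^{|\{b\in A\,:\,b<a\}|}$.

\begin{lem}\label{psi}
Let $A\subseteq\{1,\ldots,m\}$.
\begin{itemize}
\item[\rm a)] If $A$ contains both or neither of $i$ and $i+1$, where $i<m$, then $\Psi_A$
is symmetric in $z_i,z_{i+1}$ and divisible by $z_i+z_{i+1}$.
\item[\rm b)] If $m$ is even and $i\notin A$, then $z_i$ divides $\Psi_A$.
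\item[\rm c)] The sum $\sum_{a\in A}s(A,a)\Psi_{A\setminus\{a\}}$ equals $\Psi_A$ if
$|A|=r+1$, and $0$ otherwise. The sum $\sum_{a\notin A}s(A,a)z_a\Psi_{A\cup\{a\}}$ equals
$p\Psi_A$ if $|A|=r$, and $0$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
{\bf a)} For $a\ne i,i+1$, the polynomial $P_a$ is symmetric in $z_i,z_{i+1}$. Moreover,
$P_i=(1-z_{i+1}w)R$ and $P_{i+1}=(1+z_iw)R$, where $R$ involves neither variable. If
$i,i+1\in A$, then $\Psi_A$ is therefore $z_i+z_{i+1}$ times the determinant in which these
two polynomials are replaced by $R$ and $wR$.

If $i,i+1\notin A$, the symmetry is clear. Set $z_{i+1}=-z_i$. Then every $P_a$ with
$a\in A$ has the factor $1-z_i^2w^2$. The equations $P_a(1/z_i)-P_a(-1/z_i)=0$ give a
linear relation between the columns belonging to $w,w^3,\ldots,w^{2r-1}$, so $\Psi_A$
vanishes.

{\bf b)} Here $2r-1=m-1$, so the last column has the entries $\pm\prod_{j\ne a}z_j$.

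{\bf c)} All terms of the first sum vanish unless $|A|$ is $r+1$ or $r+2$. In the former
case, the sum is the expansion of $\Psi_A$ along the first column. In the latter, it is the
expansion of a determinant with two columns of ones.

For the second sum, write $2z_awP_a=(1+z_aw)P_a-(1-z_aw)P_a$. Summation telescopes to
\[
2w\sum_{a=1}^mz_aP_a=\prod_i(1+z_iw)-\prod_i(1-z_iw).
\]
Hence $\sum_az_aP_a$ is an even polynomial in $w$ with constant term $p$. We may assume that
$|A|$ is $r-1$ or $r$. By linearity, the second sum is the determinant whose first row comes
from $\sum_az_aP_a$ and whose other rows come from the $P_a$ with $a\in A$. That first row
is zero for $|A|=r-1$, and $(p,0,\ldots,0)$ for $|A|=r$.
\end{proof}

For any $\lambda\in\Z^m$ and any symmetric Laurent polynomial $f$ in $z_1,\ldots,z_m$,
define
\[
J_\lambda(f)=\varepsilon(\lambda)\,[z^{\mu(\lambda)}]\;\Psi_{A(\lambda)}\,f\,K.
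\]
The definitions give $2|\mu(\lambda)|+|A(\lambda)|=|\lambda|+2r^2+r$. Thus
$|A(\lambda)|\equiv r+|\lambda|\bmod2$, and $J_\lambda(f)$ depends only on the homogeneous
part of $f$ of degree $\lfloor|\lambda|/2\rfloor$. We write $\one_i$ for the $i$th unit
vector and $\one_S=\sum_{i\in S}\one_i$.

\begin{lem}\label{J}
The functionals $J_\lambda$ have the following properties.
\begin{itemize}
\item[\rm a)] The sum
$\sum_{i=1}^m(-1)^{\lambda_{i+1}+\cdots+\lambda_m}J_{\lambda-\one_i}(f)$ equals
$J_\lambda(f)$ if $|\lambda|$ is odd, and $J_\lambda(pf)$ if $|\lambda|$ is even.
\item[\rm b)] If $d-c$ is odd, then $J_{(\ldots,c,d,\ldots)}=-J_{(\ldots,d-1,c+1,\ldots)}$.
In particular, $J_{(\ldots,c,c+1,\ldots)}=0$.
\item[\rm c)] $J_{(\ldots,c-1,c+1,\ldots)}=(-1)^cJ_{(\ldots,c,c,\ldots)}$.
\item[\rm d)] If $f$ is a polynomial and $\lambda_m<0$, then $J_\lambda(f)=0$.
\item[\rm e)] $J_{(0,\ldots,0)}(1)=1$.
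\end{itemize}
\end{lem}

\begin{proof}
Write $A=A(\lambda)$ and $\mu=\mu(\lambda)$.

{\bf a)} Passing from $\lambda$ to $\lambda-\one_i$ multiplies $\varepsilon$ by
$(-1)^{\lfloor i/2\rfloor}$. It changes $(A,\mu)$ into $(A\setminus\{i\},\mu)$ if $i\in A$,
and into $(A\cup\{i\},\mu-\one_i)$ otherwise. Since
$s(A,i)=(-1)^{\lambda_1+\cdots+\lambda_{i-1}+\lfloor(i-1)/2\rfloor}$, we have
\[
(-1)^{\lambda_{i+1}+\cdots+\lambda_m+\lfloor i/2\rfloor}
=(-1)^{|\lambda|+\lambda_i+i-1}s(A,i).
\]
The sum in question is therefore
\[
(-1)^{|\lambda|}\varepsilon(\lambda)\,[z^\mu]
\Big(\sum_{i\notin A}s(A,i)z_i\Psi_{A\cup\{i\}}
-\sum_{i\in A}s(A,i)\Psi_{A\setminus\{i\}}\Big)fK,
\]
and Lemma \ref{psi}c applies.

{\bf b)} Let $c,d$ stand in positions $i,i+1$. Then $A$ contains both or neither of these.
By Lemma \ref{psi}a, $\Psi_Af\,(z_i-z_{i+1})/(z_i+z_{i+1})$ is a Laurent polynomial which is
antisymmetric in $z_i,z_{i+1}$. The product of the other factors of $K$ is symmetric in
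these two variables as a formal series. Hence $\Psi_AfK$ is antisymmetric in them. Replacing
$(c,d)$ by $(d-1,c+1)$ preserves $A$ and $\varepsilon$, and exchanges $\mu_i$ with
$\mu_{i+1}$.

{\bf c)} Apply a) to $(\ldots,c,c+1,\ldots)$. By b), only two terms remain.

{\bf d)} No negative power of $z_m$ occurs in $\Psi_AfK$. We have $\mu_m<0$ unless $m$ is
even and $\lambda_m=-1$. In that case $\mu_m=0$ and $m\notin A$, and we use Lemma
\ref{psi}b.

{\bf e)} We use induction on $m$, the case $m=1$ being trivial. Here
$A=\{2,4,\ldots,2r\}$ and $\mu_m=0$, so we may set $z_m=0$. This turns $K$ into the product
for $m-1$. If $m$ is odd, then $\Psi_A$ and $\mu$ become those for $m-1$ as well. If $m$ is
even, the last column of $\Psi_A$ becomes $(0,\ldots,0,z_1\cdots z_{m-1})^T$. Then both
$\Psi_A$ and $z^\mu$ are $z_1\cdots z_{m-1}$ times their counterparts for $m-1$.
\end{proof}

\sect{Proof of Theorems 1.1 and 1.2}

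\begin{proof}[Proof of Theorem \ref{main}]
Deleting the largest entry of a tableau gives the familiar recurrence
\[
I_\lambda=\sum_i(-1)^{\lambda_{i+1}+\cdots+\lambda_m}I_{\lambda-\one_i},\qquad
I_{(0,\ldots,0)}=1,
\]
where the sum is over those $i$ for which $\lambda-\one_i$ is a partition. For every other
$i$, the functional $J_{\lambda-\one_i}$ vanishes on polynomials by Lemma \ref{J}b,d. So
Lemma \ref{J}a,e and induction on $|\lambda|$ yield
\begin{equation}\label{IJ}
I_\lambda=J_\lambda\big(p^{\lfloor|\lambda|/2\rfloor}\big).
\end{equation}
Expanding $\Psi_{A(\lambda)}$ into monomials gives the first formula. It has the conjectured
form because $A(\lambda)$, $\varepsilon(\lambda)$ and $2\mu(\lambda)-\lambda$ depend only on
$m$ and the parities of the parts. The second formula follows from (\ref{rs}).
\end{proof}

For $m=2$ we have $\Psi_{\{1\}}=-z_2$, $\Psi_{\{2\}}=z_1$ and $\Psi_{\{1,2\}}=p$. Hence
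$I_{(2a,2b+1)}=0$ and
\[
I_{(2a+1,2b)}=I_{(2a+2,2b)}=I_{(2a+1,2b+1)}=g^{(a+1,b)}=f^{(a,b)}\qquad(a\ge b),
\]
where $f^\nu$ is the number of standard tableaux of shape $\nu$. Also
$I_{(2a,2a)}=g^{(a,a)}=0$ for $a>0$. This recovers (\ref{old}). As a larger example, take
$m=4$ and $\lambda=(5,4,2,1)$. Then $A=\{1,2\}$, $\mu=(4,3,2,1)$ and
$\Psi_A=-z_3z_4(z_1+z_2)(z_3+z_4)$. One of the four terms survives, and
$I_\lambda=-g^{(4,2,0,0)}=-5$.
\medskip

\begin{proof}[Proof of Theorem \ref{asym}]
Let $n$ be $2k$ or $2k+1$, and accordingly let $A$ range over the sets of size $r$ or $r+1$.
For $\lambda\in\Z^m$ with $|\lambda|=n$ and $A(\lambda)=A$, define $\nu\in\Z^m$ by
$\nu_i=\lfloor\lambda_i/2\rfloor$ for $i<m$ and $|\nu|=k$. For fixed $A$, this is a
bijection onto the integer vectors of sum $k$. We have $\lambda_1=2\nu_1+\chi(A)$, where
$\chi(A)$ is $1$ if $1\in A$ and $0$ otherwise. Further, $(-1)^{v(\lambda)}=\sigma(A)$,
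where $\sigma(A)$ is $-1$ to the number of even indices outside $A$. Every sequence
$\alpha=\mu(\lambda)-\beta$ in Theorem \ref{main} has sum $k$ and is at bounded distance
from $\nu$.

Put $h=\binom m2$, $\xi_i=(\nu_i-k/m)/\sqrt k$ and $N=m^kk^{-(m-1+h)/2}$. We apply
Stirling's formula to (\ref{schur}) and to
$f^\nu=k!\prod_{i<j}(\nu_i-\nu_j+j-i)/\prod_i(\nu_i+m-i)!$. Uniformly for bounded $\xi$,
this gives
\[
f^\nu=N\big(F(\xi)+o(1)\big),\qquad g^\alpha=N\big(2^{-h}F(\xi)+o(1)\big),
\]
where $F(\xi)$ is a positive constant times $e^{-m\|\xi\|^2/2}\prod_{i<j}(\xi_i-\xi_j)$.

Without any restriction on $\xi$, both numbers are $O(Ne^{-\delta\|\xi\|^2})$ for some
$\delta>0$. If all $\nu_i\ge k/2m$, this follows from the same formulas. Otherwise both are
exponentially smaller than $m^k$, being at most a constant times a multinomial coefficient
with one of its $m$ parts below $k/2m+O(1)$, while $\|\xi\|^2=O(k)$.

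It follows that $|T^m_k|=\sum_\nu(f^\nu)^2$ has the exact order $N^2k^{(m-1)/2}$. Moreover,
the vectors $\nu$ for which $\nu_m$ or some difference $\nu_i-\nu_{i+1}$ is bounded
contribute only $o(|T^m_k|)$ to $\sum(f^\nu)^2$ and to $\sum I_\lambda^2$. Apart from these,
$\lambda$ is a partition exactly when $\nu$ is. By dominated convergence,
\begin{equation}\label{loc}
\sum_{\pi\in T^m_n}\sg(\pi)\,q^{\lis(\pi)}\approx
2^{-2h}\Big(\sum_A\sigma(A)\Psi_A(1,\ldots,1)^2q^{\chi(A)}\Big)
\sum_{\pi\in T^m_k}q^{2\lis(\pi)}.
\end{equation}

It remains to evaluate the sum over $A$. At $z_1=\cdots=z_m=1$ we have
$P_a=(1-w^2)^r\big(\frac{1+w}{1-w}\big)^y$ with $y=a-r-1$. For odd $j$, the coefficient of
$w^j$ is an odd polynomial in $y$ with leading term $(2y)^j/j!$. So the rows of odd
coefficients for $a$ and $m+1-a$ are opposite, and the row for $r+1$ is zero. Thus $\Psi_A$
vanishes unless $A$ meets each of the $r$ pairs $\{a,m+1-a\}$ with $a\le r$.

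Call $A$ a transversal if it consists of one element of each pair. For a transversal,
\[
|\Psi_A|=\prod_{j=1}^r\frac{2^{2j-1}}{(2j-1)!}\cdot\det(y^{2j-1})_{1\le y,j\le r}=2^{r^2}.
\]
The two elements of a pair have the same parity, so all transversals have the sign
$\sigma(\{r+2,\ldots,m\})=(-1)^{r(r+1)/2}$. Put $c=(-1)^{r(r+1)/2}\,2^{2r^2+r-1}$. For even
$n$, the sum over $A$ is $c(1+q)$.

For odd $n$, the set $A$ is a transversal together with one more index $a$, which multiplies
$\sigma$ by $(-1)^{a+1}$. We have $|\Psi_A|=2^{r^2}$ if $a=r+1$, and $|\Psi_A|=2^{r^2+1}$ if
$a$ completes a pair. The sets not containing $1$ therefore contribute
\[
c\Big((-1)^r+2\sum_{a=2}^r(-1)^{a+1}\Big)=-c.
\]
Likewise, those containing $1$ but not $m$ contribute $-cq$. Those containing both
contribute $4cq$. The sum is $c(3q-1)$. Since $h=2r^2+r$, we have $2^{-2h}c=\gamma_m/2$, and
(\ref{loc}) is the assertion.
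\end{proof}

\sect{Simion-Schmidt's result for longer patterns}

We first describe the effect of multiplying $f$ by an elementary symmetric polynomial $e_d$
or by $\bar p=z_1^{-1}+\cdots+z_m^{-1}$. For a set $D$ of dominoes, let $\ev(D)$ be the
number of its vertical dominoes in even columns.

\begin{lem}\label{dom}
Let $\lambda$ be a partition with at most $m$ parts.
\begin{itemize}
\item[\rm a)] If $f$ is a polynomial, then $J_\lambda(e_df)=\sum_D(-1)^{\ev(D)}J_\nu(f)$.
The sum is over all sets $D$ of $d$ dominoes in $\lambda$, no two meeting the same row,
whose removal leaves a partition $\nu$.
\item[\rm b)] For every $f$, we have
$(-1)^{v(\lambda)}J_\lambda(\bar pf)=\sum_\nu(-1)^{\ev(\nu/\lambda)+v(\nu)}J_\nu(f)$. The
sum is over all partitions $\nu$ with at most $m$ parts for which $\nu/\lambda$ is a domino.
\end{itemize}
\end{lem}

\begin{proof}
{\bf a)} By definition, $J_\lambda(e_df)=\sum_{|S|=d}J_{\lambda-2\cdot\one_S}(f)$. Whenever
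$i\in S$, $i+1\notin S$ and $\lambda_i=\lambda_{i+1}=c$ with $i<m$, use Lemma \ref{J}c to
replace the entries $(c-2,c)$ by $(c-1,c-1)$. This costs the sign $(-1)^{c-1}$. The
resulting sequence $\nu$ satisfies $\nu_{i+1}\le\nu_i+1$ for all $i$. By Lemma \ref{J}b,d,
it contributes nothing unless it is a partition. The remaining sets $S$ correspond
bijectively to the sets $D$, with $S$ recording the top rows of the dominoes.

{\bf b)} We have $J_\lambda(\bar pf)=\sum_iJ_{\lambda+2\cdot\one_i}(f)$. If $i=1$ or
$\lambda_{i-1}\ge\lambda_i+2$, the $i$th term adds a horizontal domino. If
$\lambda_{i-1}=\lambda_i+1$, it vanishes. If $\lambda_{i-1}=\lambda_i=c-1$, then by Lemma
\ref{J}c it adds a vertical domino in column $c$, with the sign $(-1)^c$. Exactly the
vertical dominoes change the parity of $v$.
\end{proof}

Let $k=\lfloor n/2\rfloor$ and $\kappa=(n-2k,0,\ldots,0)$, so that $J_\kappa(1)=1$. By
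(\ref{IJ}) and part a) with $d=1$, the imbalance of a partition $\lambda$ of $n$ is
$\sum_D(-1)^{\ev(D)}$, summed over the standard domino tableaux of shape $\lambda/\kappa$.
(This is White's formula \cite{W}.) Applying part b) $k$ times, we obtain
\begin{equation}\label{vac}
J_\kappa\big((p\bar p)^k\big)=\sum_\lambda(-1)^{v(\lambda)}I_\lambda J_\lambda(p^k)=S_m(n).
\end{equation}
The next step replaces the determinant in $J_\kappa$ by a product. We write $\CT$ for the
constant term.

\begin{prop}\label{ct}
Let $b=r+|\kappa|$ and $a=m-b$. Then
\[
J_\kappa(f)=\CT(fW),\qquad\mbox{where}\quad
W=\frac{\prod_{i<j}(1-z_j/z_i)}{\prod_{i\le a<j}(1+z_j/z_i)}.
\]
\end{prop}

\begin{proof}
Call the numbers $\lambda_i-i$ the {\it labels} of $\lambda\in\Z^m$. Suppose that $\lambda$
has adjacent entries $c<d$. If $d-c$ is odd or equal to $2$, then Lemma \ref{J}b,c shows
that $J_\lambda$ is zero (for $d=c+1$) or changes at most its sign when the two labels are
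exchanged.

If $d-c\ge4$ is even, apply Lemma \ref{J}a to $(\ldots,c+1,d,\ldots)$ and to
$(\ldots,d-1,c+2,\ldots)$, and add the two equations. By Lemma \ref{J}b, everything cancels
except
\[
\pm J_{(\ldots,c,d,\ldots)}\pm J_{(\ldots,d-1,c+1,\ldots)}
\pm J_{(\ldots,c+1,d-1,\ldots)}\pm J_{(\ldots,d-2,c+2,\ldots)}=0.
\]
In the second term the two labels are exchanged. In the last two they have the same sum as
before and are closer together.

We now use induction, first on the sum of the squares of the labels and then on the number
of increasing pairs of labels. It shows that $J_\lambda$ is a linear combination of
functionals $J_\nu$, where $\nu$ is weakly decreasing, $|\nu|=|\lambda|$, and no label of
$\nu$ is below the least label of $\lambda$. If the labels of $\lambda$ are a rearrangement
of those of $\kappa$, the only such $\nu$ is $\kappa$. So in this case $J_\lambda$ is a
constant multiple of $J_\kappa$.

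Choose the rearrangement that lists first the odd and then the even labels, each in
decreasing order. Then $A=A(\lambda)=\{a+1,\ldots,m\}$. Put $Z=z_1\cdots z_a$ for even $m$
and $Z=1$ for odd $m$. Let $\prod'$ denote the product over all pairs $i<j$ with $j\le a$ or
$i>a$. From the definition of $\mu$ we get $z^{\mu(\lambda)}=Z\prod'z_i$, a monomial of
degree $r^2$. Lemma \ref{psi}a,b and a comparison of degrees give
\[
\Psi_A=c_0\,Z\,{\prod}'(z_i+z_j)
\]
with a constant $c_0$. Hence $J_\lambda(f)=\pm c_0\CT(fW)$.

We claim that $c_0\ne0$. The $b$ polynomials $P_i$ with $i\in A$ are multiples of
$E=\prod_{j\le a}(1+z_jw)$. They are linearly independent over $\mathbb{Q}(z)$, since the
matrix $(P_i(1/z_j))$ is triangular with nonzero diagonal. So they span the same space as
$E,wE,\ldots,w^{b-1}E$. Consequently, $\Psi_A$ is a nonzero multiple of
$\det\big(e_{2j-i-|\kappa|}(z_1,\ldots,z_a)\big)_{1\le i,j\le r}$. By the dual Jacobi-Trudi
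identity, this is the Schur polynomial of the staircase with $r-|\kappa|$ rows. It is not
zero because $a\ge r-|\kappa|$.

Thus $f\mapsto\CT(fW)$ is a constant multiple of $J_\kappa$. Both functionals take the value
$1$ at $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{total}]
By (\ref{vac}), we have $S_m(n)=\CT(fW)$ with $f=(p\bar p)^k$. The substitution
$z_i\mapsto1/z_{m+1-i}$ fixes $f$ and exchanges the roles of $a$ and $b$ in $W$. This proves
$S_{2r+1}(2k)=S_{2r+1}(2k+1)$. The cases left are $(a,b)=(r,r)$, $(r-1,r+1)$ and $(r,r+1)$.

Rename the variables $x_1,\ldots,x_a,y_1,\ldots,y_b$, and write $\Delta$ for the Vandermonde
product. Then
\[
W=\Delta(x,y)\prod_ix_i^{i-a}\prod_jy_j^{j-b}\Big/\prod_{i,j}(x_i+y_j).
\]
As $f\Delta(x,y)$ is antisymmetric, we may antisymmetrize the monomial in $x$ and in $y$.
Up to a constant, it becomes $\Delta(x)\Delta(y)\prod x_i^{1-a}\prod y_j^{1-b}$. By the
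Cauchy-Vandermonde identity, $\pm\Delta(x)\Delta(y)/\prod(x_i+y_j)$ is the determinant with
the rows $(1/(x_i+y_j))_j$ for $i\le a$ and $(y_j^l)_j$ for $0\le l<b-a$. Its $b!$ terms
contribute equally to the constant term. Therefore
\begin{equation}\label{pairs}
\CT(fW)\doteq\CT\Big(f\,V\prod_{i\le a}\frac{x_i^{b-a}}{x_i+y_i}\prod_{j>a}y_j^{b-j}\Big),
\qquad V=\frac{\Delta(x,y)}{(\prod x_i\prod y_j)^{b-1}},
\end{equation}
where $\doteq$ means equality up to a nonzero factor independent of $f$.

{\bf a)} If an antisymmetric Laurent polynomial in two variables $x,y$ is divisible by
$x+y$, then the quotient is antisymmetric and has no constant term. So whenever the $i$th
fraction in (\ref{pairs}) has a symmetric numerator, we may change $f$ by a multiple of
$x_i+y_i$ that is symmetric in $x_i,y_i$. In particular, we may delete $x_i$ and $y_i$ from
$p$ and $\bar p$. For $(a,b)=(r,r)$ this deletes all variables, so $S_{2r}(2k)=0$ for
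$k\ge1$.

Now let $(a,b)=(r-1,r+1)$, and put $u=y_r$ and $u'=y_{r+1}$. The last product in
(\ref{pairs}) is $u$. Write
\[
\frac{x_i^2}{x_i+y_i}=x_i-\frac{x_iy_i}{x_i+y_i}.
\]
A term in which the summand $x_i$ is chosen is antisymmetric in $x_i$ and $u$, and
contributes nothing. So all numerators may be replaced by $x_iy_i$, and then $f$ may be
replaced by $(u+u')^{2k}/(uu')^k$.

The alternant $V$ has the exponents $r-1,\ldots,-r$, which form the $r$ pairs $\{s,-s-1\}$
with $0\le s<r$. Since $xy/(x+y)=\sum_{s\ge0}(-1)^sx^{-s}y^{s+1}$, each pair of variables
$(x_i,y_i)$ must receive exponents $(s,-s-1)$, and it then yields the factor $(-1)^s$. One
pair of exponents is left for $u$ and $u'$. Permuting whole pairs does not affect the sign,
so
\begin{align*}
S_{2r}(2k+1)&\doteq\sum_{s=0}^{r-1}(-1)^s\,
\CT\Big(\frac{(u+u')^{2k}}{(uu')^k}\big((u'/u)^s-(u/u')^{s+1}\big)\Big)\\
&=\sum_{s=0}^{r-1}(-1)^s\left(\binom{2k}{k+s}-\binom{2k}{k+s+1}\right).
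\end{align*}
The case $k=0$ shows that the missing factor is $1$. For $k\ge1$, the last bracket equals
$d_s+d_{s+1}$ with $d_s=\frac sk\binom{2k}{k+s}$. The sum telescopes to $(-1)^{r-1}d_r$.

{\bf b)} Let $(a,b)=(r,r+1)$. Since $W$ is homogeneous of degree $0$, the generating
function is $\CT(fW)$ with $f=e^{t(p+\bar p)}$. Now $V$ has the exponents $r,\ldots,-r$. We
expand it, as in de Bruijn's method \cite{dB}. A pair of variables $(x_l,y_l)$ with
exponents $(i,j)$ contributes $N_{ij}=\sum_{s\ge0}(-1)^sB_{i-s}B_{j+s}$ to (\ref{pairs}),
and $y_{r+1}$ with exponent $i$ contributes $B_i$. As $N_{ij}-N_{ji}=M_{ij}$, the
alternating sum of these products is $\pm r!$ times the stated Pfaffian.

At $t=0$, the only nonzero entries above the diagonal are $B_0=1$ and
$M_{-i,i}=(-1)^{i+1}$ for $1\le i\le r$. The corresponding matching has $r$ crossings, so
the Pfaffian equals $(-1)^{r(r+1)/2}$. This determines the constant factor.
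\end{proof}

\sect{A proof of Stanley's conjecture}

In \cite[Conj.~3.6]{St}, Stanley lifted the Eremenko-Gabrielov conjecture to symmetric
functions. Let $\lambda$ be a partition of $n$, with $k$ and $\kappa$ as in Section 4. A
semistandard domino tableau $D$ is a chain of partitions
$\kappa=\lambda^0\subseteq\lambda^1\subseteq\cdots$ ending in $\lambda$, in which
$\lambda^j/\lambda^{j-1}$ is tiled by $d_j$ dominoes, no two meeting the same column. Put
\[
H_\lambda(x)=\sum_D(-1)^{\ev(D)}x_1^{d_1}x_2^{d_2}\cdots.
\]
Up to sign, this is the domino function of Carr\'e and Leclerc \cite{CL} at $q=-1$. In the
notation of \cite{St} it is $(-1)^{r(\lambda)}G_\lambda$. Let $H_\lambda(x/x)$ arise from it
by doubling the odd power sums and setting the even ones to zero.

Stanley conjectured that $H_\lambda(x/x)=\sum_ic_iQ_{(\lambda+\gamma_i)/2}(x)$, where the
integers $c_i$ and the vectors $\gamma_i$ again depend only on the number and the parities
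of the parts. We use the standard definition of Schur's $Q$-function for $\alpha\in\Z^m$,
namely
\[
Q_\alpha(x)=[z^\alpha]\,K\prod_{i,j}\frac{1+x_jz_i}{1-x_jz_i}.
\]

\begin{theo}\label{stanley}
For every partition $\lambda$ with at most $m$ parts,
\[
H_\lambda(x)=J_\lambda\Big(\prod_{i,j}\frac1{1-x_jz_i}\Big)\quad\mbox{and}\quad
H_\lambda(x/x)=\varepsilon(\lambda)\sum_\beta c_{A(\lambda),\beta}\,Q_{\mu(\lambda)-\beta}(x).
\]
\end{theo}

\begin{proof}
Define $H^*_\lambda$ like $H_\lambda$, but require that no two dominoes of
$\lambda^j/\lambda^{j-1}$ meet the same row. Iterating Lemma \ref{dom}a gives
$H^*_\lambda=J_\lambda\big(\prod_{i,j}(1+x_jz_i)\big)$, which is symmetric in $x$. For the
first formula it suffices to show that $H_\lambda=\omega H^*_\lambda$, where $\omega$ is the
usual involution on symmetric functions.

In a standard domino tableau, the $(j+1)$st domino lies either entirely in columns to the
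right of the $j$th, or entirely in rows below it, and never both. Call $j$ a descent in the
second case. Standardize the tableaux of $H_\lambda$ by ordering each layer from left to
right, and those of $H^*_\lambda$ by ordering each layer from top to bottom. A standard
tableau $D$ with descent set $S\subseteq\{1,\ldots,k-1\}$ then contributes
$(-1)^{\ev(D)}F_S$ to $H_\lambda$ and $(-1)^{\ev(D)}F_{S^c}$ to $H^*_\lambda$, where $F_S$
is the fundamental quasisymmetric function. The linear map $F_S\mapsto F_{S^c}$ restricts to
$\omega$, because transposing a standard Young tableau complements its descent set. This
proves the first formula.

The substitution $x/x$ turns $\prod(1-x_jz_i)^{-1}$ into $\prod(1+x_jz_i)/(1-x_jz_i)$, which
gives the second.
\end{proof}

\sect{Final remarks}

For sequences $\alpha$ that are not strict partitions, Stanley proposed a provisional rule
and noted that it might need modification. It drops final zeros and then assigns $0$ to
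every sequence with a negative or repeated entry. That rule agrees with ours on all terms of
Theorem \ref{stanley} when the parts of $\lambda$ are large, but a modification is indeed
necessary. First, the coefficients are forced, as one sees from shapes with large and widely
spaced parts and the linear independence of the $Q$-functions. Now take $m=5$ and
$\lambda=(6,4,2,2,2)$. Then $\mu=(5,3,2,1,1)$, and
\[
\Psi_{\{2,4\}}\big|_{z_5=0}=z_1z_3(z_1z_2-z_2z_3-z_1z_4-2z_2z_4-z_3z_4).
\]
The polynomial $\Psi_{\{2,4\}}$ has degree at most $1$ in $z_2$ and in $z_4$, and at most
$2$ in each other variable. So the two rules differ on exactly one term, namely
$-Q_{(4,3,0,0,1)}=-Q_{(4,3,1)}$, which the provisional rule would discard.

Two of the formulas listed in the arXiv version of \cite{St} differ from Theorem \ref{main}
by one term. One has to add $2g^{(a+1,b,c)}$ to the expression for $I_{(2a+1,2b+1,2c+1)}$,
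and $-g^{(a,b+1,c,d-1)}$ to that for $I_{(2a,2b,2c,2d)}$. The known values $I_{(3,1,1)}=2$
and $I_{(4,4,2,2)}=0$ confirm that these terms are needed.

By Theorems \ref{asym} and \ref{total}, for fixed $m$ and large $n$ the set $T^m_n$ is
sign-balanced if and only if both $m$ and $n$ are even. For even $m$ this holds for all
$n>m$. For odd $m$ we have not excluded finitely many zeros of $S_m(n)$ with $n>m$. Its sign
need not be constant, since $S_5(6)=1$ while $S_5(n)<0$ for large $n$. We also leave open an
analogue of Theorem \ref{asym} for even $m\ge4$, and a proof of Theorem \ref{total}a by an
involution.

\renewcommand{\refname}{\centerline{\large\sc References}}
\end{document}
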